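\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cge}{\trianglerighteq}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Phase transitions in the asymptotics of banded plane partitions\\ with an arbitrary profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Hwang and Kang described how the number of banded plane partitions of size $n$ and width $m$ passes from $\exp(cn^{1/2})$ to $\exp(cn^{2/3})$. Their band starts from a straight edge, which accounts for two of the $2^{m-1}$ possible profiles. We determine the transition function for every profile. We also prove an asymptotic formula with the optimal relative error $O((mn)^{-1/2}+n^{-2/3})$, with no restriction on size, width or profile. The straight edge gives the fewest partitions for every $n$ and $m$, while for almost all profiles the logarithmic asymptotics has no transition at $m\asymp n^{1/3}$. The saddle-point analysis uses only a subadditivity property, and it also covers reverse plane partitions and cylindric partitions of all shapes.
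\end{abstract}

\section{Introduction}

The formulas of Hardy and Ramanujan \cite{HR} for the number $p_n$ of partitions of $n$, and of Wright \cite{Wr} for the number $\mathbf p_n$ of plane partitions, exhibit two different orders of growth:
\[
 \log p_n\sim\pi\sqrt{2/3}\;n^{1/2},\qquad
 \log\mathbf p_n\sim3\cdot2^{-2/3}\zeta(3)^{1/3}\,n^{2/3}.
\]
Fang, Hwang and Kang \cite{FHK} showed that plane partitions confined to a diagonal band connect these two orders as the band widens. A band has a second parameter besides its width, namely the shape of the edge from which it starts. In this paper we determine the asymptotics when both parameters vary freely with $n$.

For partitions $\lambda,\mu$, write $\lambda\succ\mu$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. A \emph{profile} of width $m\ge1$ is a word $\delta\in\{-1,+1\}^{m-1}$. A \emph{banded plane partition} (BPP) with profile $\delta$ is a sequence of partitions $(\lambda^0,\dots,\lambda^{m-1})$ such that
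\[
 \lambda^{i-1}\succ\lambda^i\ \text{ if }\delta_i=-1,\qquad
 \lambda^{i-1}\prec\lambda^i\ \text{ if }\delta_i=+1 .
\]
Its size is $\sum_i|\lambda^i|$. The $\lambda^i$ are the diagonals of the band, and $\delta$ is the lattice path forming its initial edge. These objects are the skew doubled shifted plane partitions of Han and Xiong \cite{HX}. Let $G_{n,\delta}$ count those of size $n$, and put $G_\delta(z):=\sum_nG_{n,\delta}z^n$. The two constant profiles are mirror images of each other, and for them we write $G_{n,m}$ and $G_m(z)$.

For a \emph{fixed} profile, Han and Xiong \cite[\S5]{HX} proved that
\begin{equation}\label{eq:HX}
 G_{n,\delta}\sim c_\delta\,n^{-1}e^{2\sqrt{\varpi_mn}},
 \quad\text{with}\quad \varpi_m:=\frac{\pi^2}{24}\Bigl(m+1+\frac2m\Bigr),
\end{equation}
so the profile affects only the constant $c_\delta$. For the \emph{constant} profile and $m\to\infty$, the main theorem of \cite{FHK} states that, with $\alpha:=mn^{-1/3}$,
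\begin{equation}\label{eq:FHK}
 \frac{\log G_{n,m}}{n^{2/3}}\sim G(\alpha):=
 \min_{r>0}\Bigl(r+\frac1{2r^2}\sum_{\ell\ge1}\frac{\tanh(\ell\alpha r/2)}{\ell^3}\Bigr).
\end{equation}
(There $r$ is specified by the equation for the critical point.) The same paper gives a saddle-point expansion of $G_{n,m}$ that is uniform in $m$, and shows that \eqref{eq:HX} persists for the constant profile only when $m=o(n^{1/7})$. We know of no earlier result for nonconstant profiles of growing width.

To state our results, let $f_\delta:[0,1]\to\{\pm1\}$ be the step function $f_\delta(u):=\delta_i$, where $i$ is the element of $\{1,\dots,m-1\}$ nearest to $mu$. Let $s=s(\delta)$ be the number of runs (maximal constant blocks) of $\delta$. For measurable $f:[0,1]\to[-1,1]$ and $y>0$, put $\hat f_j:=\sqrt2\int_0^1f(u)\sin(j\pi u)\dd u$ and
\begin{equation}\label{eq:defs}
 Q_f(y):=\sum_{j\ge1}\frac{y^2\hat f_j^{\,2}}{y^2+\pi^2j^2},\qquad
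 \Psi_f(y):=\frac y4\bigl(1-Q_f(y)\bigr),\qquad
 \Phi_f(y):=\sum_{\ell\ge1}\frac{\Psi_f(\ell y)}{\ell^3}.
\end{equation}

\begin{thm}\label{thm:log}
Let $\alpha:=mn^{-1/3}$. If $m\to\infty$ and $s(\delta)=o(n)$, then, uniformly in the profile,
\begin{equation}\label{eq:log}
 \frac{\log G_{n,\delta}}{n^{2/3}}\sim G(\alpha,f_\delta),
 \quad\text{where}\quad
 G(\alpha,f):=\min_{r>0}\Bigl(r+\frac{\Phi_f(\alpha r)}{r^2}\Bigr).
\end{equation}
Moreover, for every $\alpha>0$ and every $f$,
\begin{equation}\label{eq:env}
 G(\alpha)\le G(\alpha,f)\le\pi\sqrt{\alpha/6}.
\end{equation}
Equality holds on the left exactly when $f=1$ a.e.\ or $f=-1$ a.e., and on the right exactly when $f=0$ a.e.
\end{thm}

The case $s=1$ is \eqref{eq:FHK}. The condition $s=o(n)$ turns out to be equivalent to $\log G_{n,\delta}=o(n)$, so \eqref{eq:HX} and \eqref{eq:log} together cover all cases of subexponential growth. Theorem~\ref{thm:log} is deduced from a sharper formula, which needs no hypothesis.

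\begin{thm}\label{thm:sharp}
Let $\kappa_j(\rho):=(-\partial_\rho)^j\log G_\delta(e^{-\rho})$, and let $\rho>0$ solve $\kappa_1(\rho)=n$. For all $n,m\ge1$ and all profiles $\delta$ of width $m$,
\begin{equation}\label{eq:sharp}
 G_{n,\delta}=\frac{e^{n\rho}G_\delta(e^{-\rho})}{\sqrt{2\pi\kappa_2(\rho)}}
 \Bigl(1+O\bigl((mn)^{-1/2}+n^{-2/3}\bigr)\Bigr),
\end{equation}
with an absolute implied constant. Neither term of the error can be replaced by one of smaller order.
\end{thm}

For the constant profile this formula is \cite[Theorem~4.1]{FHK}. An expansion to all orders, with the same uniformity, is given in Theorem~\ref{thm:gen}. The lower bound in \eqref{eq:env} also has an exact counterpart.

\begin{thm}\label{thm:ineq}
For all $n$ and all profiles $\delta$ of width $m$, we have $G_{n,\delta}\ge G_{n,m}$. The inequality is strict if $\delta$ is not constant and $n\ge4$.
\end{thm}

We do not know whether an alternating profile maximizes $G_{n,\delta}$ for every $n$. We prove this only on the logarithmic scale, for $m=o(n)$. The following picture of the phases is obtained in Section~\ref{sec:pt}.
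\begin{itemize}
\item When $m=o(n^{1/3})$, formula \eqref{eq:HX} holds if and only if an explicit quadratic statistic of the path $\delta$ is $o(\sqrt{n/m})$. The exponent $1/7$ of \cite{FHK} becomes $1/5$ for a random profile, and there is no further restriction for an alternating one.
\item When $m\sim\alpha n^{1/3}$, the possible limits of $n^{-2/3}\log G_{n,\delta}$ fill the interval \eqref{eq:env}. For almost all profiles, the estimate $\log G_{n,\delta}\sim\pi\sqrt{mn/6}$ continues to hold as long as $m=o(n)$.
\item When $\delta$ has $s=o(n)$ long runs, $\log G_{n,\delta}\sim\frac32(s\zeta(3))^{1/3}n^{2/3}$.
\end{itemize}

The analysis in \cite{FHK} relies on closed forms special to the constant profile. Theorems of Meinardus or Roth--Szekeres type \cite{GSE,Me,RS} concern one fixed infinite product, and do not give the uniformity we need. We use the classical saddle-point method, as in \cite{FHK}, with two new ingredients. The first is that the exponents in the product formula for $G_\delta$ are subadditive over odd integers. This property alone justifies the method, with absolute constants. The second is an exact identity (Proposition~\ref{prop:id}) that expresses the effect of the profile as a sum of positive terms.

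Section~\ref{sec:exact} establishes these two facts and proves Theorem~\ref{thm:ineq}. Sections~\ref{sec:gf} and~\ref{sec:coef} estimate the generating function and its coefficients. Section~\ref{sec:pt} treats the phases, and Section~\ref{sec:other} other classes of plane partitions.

\medskip\noindent\textbf{Notations.} The letters $c,C$ denote positive absolute constants, which may change from line to line. Implied constants depend only on the parameters shown as subscripts. We write $\mathbf 1_P$ for the indicator of a statement $P$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. For power series, $F\cge F'$ means that $F-F'$ has nonnegative coefficients.

\section{Exact expressions for $G_\delta(z)$: proof of Theorem~\ref{thm:ineq}}\label{sec:exact}

We start from the product formula of Han and Xiong \cite[\S5]{HX}:
\begin{equation}\label{eq:prod}
 G_\delta(z)=\prod_{k\ge0}\Bigl(\frac1{1-z^{mk+m}}\prod_{1\le i<m}\frac1{1-z^{mk+t_i}}
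 \prod_{1\le i<j<m}\frac1{1-z^{2mk+t_{ij}}}\Bigr).
\end{equation}
Here $t_i=i$ if $\delta_i=-1$ and $t_i=m-i$ if $\delta_i=+1$, while
\[
 t_{ij}=i+j,\quad j-i,\quad 2m+i-j,\quad 2m-i-j
\]
for $(\delta_i,\delta_j)=(-,-),(+,-),(-,+),(+,+)$, respectively. Write $G_\delta(z)=\prod_{k\ge1}(1-z^k)^{-a_k}$ and $U_\delta(z):=\sum_ka_kz^k$. Then
\[
 G_\delta=E[U_\delta],\quad\text{where}\quad E[U](z):=\exp\sum_{\ell\ge1}\frac{U(z^\ell)}\ell .
\]
In $\mathbb Z/2m\mathbb Z$, let $S:=\{-i\delta_i:1\le i<m\}$ and $S^*:=S\cup\{0,m\}$. Then \eqref{eq:prod} says that
\begin{equation}\label{eq:ak}
 a_k=\#\bigl\{\{x,x'\}\subset S^*:x\ne x',\ x+x'\equiv k\bigr\}+\mathbf 1_{2m\mid k}.
\end{equation}

\begin{lem}\label{lem:sub}
For every profile,
\begin{equation}\label{eq:S}
 a_{k_1+\dots+k_p}\le a_{k_1}+\dots+a_{k_p}
 \quad\text{for all $p\ge1$ and all odd }k_1,\dots,k_p\ge1.\tag{S}
\end{equation}
\end{lem}
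\begin{proof}
Let $\nu(k):=|S^*\cap(k-S^*)|$ be the number of ordered pairs in $S^*$ with sum $k$. Then $2a_k\le\nu(k)$, the pairs $(0,0)$ and $(m,m)$ accounting for the last term of \eqref{eq:ak}. Equality holds for odd $k$. Since $-S^*$ is the complement of $S$, we have $\nu(k)=|S^*\setminus(S+k)|$. The inclusion
\[
 S^*\setminus(S+k+l)\subset\bigl(S^*\setminus(S+k)\bigr)\cup\bigl((S^*\setminus(S+l))+k\bigr)
\]
gives $\nu(k+l)\le\nu(k)+\nu(l)$, and \eqref{eq:S} follows.
\end{proof}

For the constant profile, \eqref{eq:ak} gives $a_k=\lceil\min\{k,2m-k\}/2\rceil$ for $1\le k<2m$. Hence, as in \cite[\S4.3]{FHK},
\begin{equation}\label{eq:Um}
 U_m(e^{-\rho})=\frac{\tanh(m\rho/2)}{8\sinh^2(\rho/2)}+\frac1{e^{2m\rho}-1}+\frac1{4\sinh\rho}.
\end{equation}
Below, $\sum'$ denotes summation over all $1\le i<j<m$ with $\delta_i\ne\delta_j$, and $\eta_i:=\mathbf 1_{\delta_i=+1}$.

\begin{prop}\label{prop:id}
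For every profile,
\begin{equation}\label{eq:id}
 U_\delta(z)-U_m(z)=\sideset{}{'}\sum\frac{z^{j-i+\eta_i}(1-z^{2i})(1-z^{2m-2j})}{(1+z)(1-z^{2m})}.
\end{equation}
Equivalently,
\begin{equation}\label{eq:id2}
 U_\delta(e^{-\rho})-U_m(e^{-\rho})=\sideset{}{'}\sum\frac{e^{-\delta_i\rho/2}}{\cosh(\rho/2)}\cdot
 \frac{\sinh(i\rho)\sinh((m-j)\rho)}{\sinh(m\rho)}.
\end{equation}
\end{prop}
\begin{proof}
Put $T_{ij}:=z^{j-i}(1-z^{2i})(1-z^{2m-2j})$, and multiply \eqref{eq:id} by $1-z^{2m}$. The right side becomes
\[
 \sum_{i<j}T_{ij}\,\frac{z\eta_i(1-\eta_j)+(1-\eta_i)\eta_j}{1+z}.
\]
By \eqref{eq:prod}, the left side is also a multilinear polynomial of degree at most two in $\eta_1,\dots,\eta_{m-1}$, without constant term. On both sides, the coefficient of $\eta_i\eta_j$ is
\[
 z^{i+j}-z^{j-i}-z^{2m+i-j}+z^{2m-i-j}=-T_{ij}.
\]
Now fix $i$, and let $u:=z^i$ and $v:=z^{m-i}$. The coefficient of $\eta_i$ on the left is
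\begin{equation}\label{eq:lin}
 \sum_{j=i+1}^m(z^{j-i}-z^{j+i})+\sum_{j=0}^{i-1}(z^{2m+j-i}-z^{i+j})
 =\frac{(1-u)(1-v)}{1-z}\bigl(z(1+u)-u(1+v)\bigr),
\end{equation}
where the terms $j=m$ and $j=0$ come from $t_i$. Summing geometric series also gives
\[
 \sum_{j>i}T_{ij}=\frac{(1-u^2)(1-v)(z-v)}{1-z},\qquad
 \sum_{j<i}T_{ji}=\frac{(1-v^2)(1-u)(z-u)}{1-z}.
\]
The coefficient of $\eta_i$ on the right is $(z\sum_{j>i}T_{ij}+\sum_{j<i}T_{ji})/(1+z)$. This equals \eqref{eq:lin}, because
\[
 z(1+u)(z-v)+(1+v)(z-u)=(1+z)\bigl(z(1+u)-u(1+v)\bigr).\qedhere
\]
\end{proof}

In particular, $a_1=1+\#\{i:(\delta_i,\delta_{i+1})=(-,+)\}$, so that
\begin{equation}\label{eq:a1}
 s/2\le a_1\le s\qquad(m\ge2).
\end{equation}

Coefficientwise inequalities between infinite products go back to a question of Ehrenpreis, and are usually proved by injections or by telescoping \cite{An,BG,Ka}. We use a continuous version of telescoping.

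\begin{lem}\label{lem:comp}
Let $U^0,U^1\cge z^k+z^l$ be power series without constant term, and suppose that $U^1-U^0=(1-z^k)(1-z^l)R$ with $R\cge0$. Then
\begin{equation}\label{eq:comp}
 E[U^1]-E[U^0]\cge\sum_{\ell\ge1}\frac{R(z^\ell)}\ell\cdot
 \frac{(1-z^{k\ell})(1-z^{l\ell})}{(1-z^k)(1-z^l)}\cge0 .
\end{equation}
\end{lem}
\begin{proof}
Let $U^t:=(1-t)U^0+tU^1$. Then $\partial_tE[U^t]$ is the sum in \eqref{eq:comp} multiplied by $E[U^t-z^k-z^l]$, and this last series is $\cge1$. Integrate over $0\le t\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Let $\delta$ be nonconstant. Then $m\ge3$ and $U_m=z+z^2+2z^3+\cdots$. By \eqref{eq:id}, we have $U_\delta-U_m=(1-z)(1-z^2)R$ with
\[
 R=\frac1{1-z^{2m}}\sideset{}{'}\sum z^{j-i+\eta_i}\,\frac{1-z^{2i}}{1-z^2}\cdot\frac{1-z^{2m-2j}}{1-z^2}\cge0 .
\]
Some pair $(i,i+1)$ occurs in the sum, so $R\cge z$ or $R\cge z^2$.

Suppose first that $a_2\ge1$. Then Lemma~\ref{lem:comp} applies with $(k,l)=(1,2)$ and gives $G_\delta\cge G_m$. For $n\ge4$, the term $\ell=n$ or the term $\ell=\lfloor n/2\rfloor$ of \eqref{eq:comp} contains $z^n$, which gives strictness.

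Suppose now that $a_2=0$. The coefficient of $z^2$ in $U_\delta-U_m$ is then $-1$, which forces $R\cge z$ and hence $a_1\ge2$. Let $U':=U_m+z(1-z)(1-z^2)$. Then $U'\cge2z$, and
\[
 E[U']-G_m=\Bigl(\frac{(1-z^2)(1-z^3)}{(1-z)(1-z^4)}-1\Bigr)G_m
 =\frac{z(1-z^2)G_m}{1-z^4}\cge\frac z{1-z}.
\]
Finally, $U_\delta-U'=(1-z)^2(1+z)(R-z)$, so Lemma~\ref{lem:comp} with $k=l=1$ gives $G_\delta\cge E[U']$.
\end{proof}

\section{Asymptotics of $\log G_\delta(e^{-\rho})$}\label{sec:gf}

\subsection{An approximation for all values of $m\rho$}

The Green function of $-\partial^2+y^2$ on $[0,1]$ with zero boundary values is
\[
 \sum_{j\ge1}\frac{2\sin(j\pi u)\sin(j\pi v)}{y^2+\pi^2j^2}=\frac{\sinh(uy)\sinh((1-v)y)}{y\sinh y}\qquad(u\le v).
\]
Integrating it against $1$ gives $\Psi_1(y)=\frac12\tanh(y/2)$. Integrating it against $1-f(u)f(v)$ then gives
\begin{equation}\label{eq:green}
 \Psi_f(y)=\frac12\tanh\frac y2+y^2\iint_{0<u<v<1}\frac{1-f(u)f(v)}2\cdot
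 \frac{\sinh(uy)\sinh((1-v)y)}{\sinh y}\dd u\dd v .
\end{equation}

\begin{prop}\label{prop:cont}
For $m\ge2$, $0<\rho\le1$ and $f=f_\delta$,
\[
 \log G_\delta(e^{-\rho})=\frac{\Phi_f(m\rho)}{\rho^2}\Bigl(1+O\Bigl(\frac1m+\rho\log\frac2\rho\Bigr)\Bigr).
\]
\end{prop}
\begin{proof}
Put $\psi(\rho):=\rho^{-2}\Psi_f(m\rho)$, so that $\rho^{-2}\Phi_f(m\rho)=\sum_\ell\psi(\ell\rho)/\ell$. In \eqref{eq:green}, the square of side $1/m$ centred at $(i/m,j/m)$, where $i<j$ and $\delta_i\ne\delta_j$, contributes exactly
\[
 \Bigl(\frac{\sinh(\rho/2)}{\rho/2}\Bigr)^2\,\frac{\sinh(i\rho)\sinh((m-j)\rho)}{\sinh(m\rho)}
\]
to $\psi(\rho)$. The rest of the support of the integrand lies in the strips $u<\frac1{2m}$ and $v>1-\frac1{2m}$, which contribute at most $\rho^{-1}\sinh(\rho/2)=O(1)$. Now compare with \eqref{eq:Um} and \eqref{eq:id2}, where all terms are positive. We get $U_\delta(e^{-\rho})=\psi(\rho)(1+O(\rho))+O(1/\rho)$. The first term of \eqref{eq:green} shows that $\psi(\rho)\ge c\rho^{-1}\min\{m,\rho^{-1}\}$, and so
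\begin{equation}\label{eq:Upsi}
 U_\delta(e^{-\rho})=\psi(\rho)\bigl(1+O(\rho+1/m)\bigr)\qquad(0<\rho\le1).
\end{equation}

Since $Q_f$ is nondecreasing, $\rho\psi(\rho)$ is nonincreasing. In particular $\psi(\ell\rho)\le\psi(\rho)/\ell$. By \eqref{eq:Upsi}, the terms with $\ell\le1/\rho$ in $\sum_\ell(U_\delta(e^{-\ell\rho})-\psi(\ell\rho))/\ell$ therefore add up to $O(\psi(\rho)(1/m+\rho\log(2/\rho)))$. For $\ell>1/\rho$ we have
\[
 U_\delta(e^{-\ell\rho})\le e^{1-\ell\rho}U_\delta(e^{-1})\le Ce^{-\ell\rho}\psi(1)\le Ce^{-\ell\rho}\rho\psi(\rho).
\]
Hence the remaining terms add up to $O(\rho\psi(\rho))$.
\end{proof}

\subsection{A finer expansion for small $m\rho$}

Let $h_p:=\delta_1+\dots+\delta_p$, for $0\le p<m$, be the heights of the path $\delta$, and let $\bar h$ be their mean. Define
\[
 H=H(\delta):=\sum_{0\le p<m}(h_p-\bar h)^2,\qquad \phi_\delta:=\frac H8-\frac{3m-1}{48}.
\]
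In $mH=\sum_{p<p'}(h_{p'}-h_p)^2$, the product $\delta_i\delta_j$ with $i<j$ has coefficient $2i(m-j)$. Comparing with the constant profile, we find
\begin{equation}\label{eq:H}
 H=\frac{m^3-m}{12}-\frac4m\sideset{}{'}\sum i(m-j).
\end{equation}
The mean of the periodic sequence $(a_k)$ is $\bar a=(m^2+m+2)/(4m)=\varpi_m/\zeta(2)$.

\begin{prop}\label{prop:EM}
Let $b$ be smooth on $[0,\infty)$, with $b$ and all its derivatives decaying exponentially. For $0<\rho\le1$,
\begin{equation}\label{eq:EM}
 \sum_{k\ge1}a_kb(k\rho)=\frac{\bar a}\rho\int_0^\infty b(x)\dd x-\frac{b(0)}2+2\phi_\delta b'(0)\rho+O_b\bigl(m(H+m)\rho^2\bigr).
\end{equation}
\end{prop}
\begin{proof}
Let $\theta$ range over the multiples of $\pi/m$ in $(-\pi,\pi]$. By \eqref{eq:ak}, we have $a_k=\sum_\theta\hat a(\theta)e^{\ii k\theta}$, where
\[
 \hat a(\theta)=\frac{\chi(\theta)^2-\chi(2\theta)+2}{4m},\qquad\chi(\theta):=\sum_{x\in S^*}e^{-\ii x\theta}.
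\]
For $\theta\ne0$, the real part of $\chi(\theta)$ is $0$ or $1$, and its imaginary part is
\[
 \sum_{1\le p<m}\delta_p\sin(p\theta)=-2\sin\frac\theta2\sum_{0\le p<m}h_p\cos\bigl((p+\tfrac12)\theta\bigr).
\]
This vanishes at $\theta=\pi$. For $0<\theta<\pi$, the vectors $(\cos((p+\frac12)\theta))_p$ have squared norm $m/2$, and are orthogonal to each other and to the constants. Thus $\sum_{\theta\ne0}|\chi(\theta)|^2\theta^{-2}=O(m(H+m))$. We bound $|\chi(2\theta)|$ by $m+1$ if $\theta=\pi$, and by $1+|\chi(2\theta)|^2$ otherwise. It follows that
\begin{equation}\label{eq:ahat}
 \sum_{\theta\ne0}\frac{|\hat a(\theta)|}{|\theta|^3}\le\frac m\pi\sum_{\theta\ne0}\frac{|\hat a(\theta)|}{\theta^2}=O\bigl(m(H+m)\bigr).
\end{equation}
For $\omega=e^{\ii\theta}\ne1$, three summations by parts give
\[
 \sum_{k\ge1}\omega^kb(k\rho)=\frac{\omega\,b(0)}{1-\omega}+\frac{\omega\,b'(0)\rho}{(1-\omega)^2}+O_b\Bigl(\frac{\rho^2}{|\theta|^3}\Bigr).
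\]
For $\theta=0$ we use the Euler--Maclaurin formula. With \eqref{eq:ahat}, this proves \eqref{eq:EM} with the two middle terms replaced by $D_0b(0)+D_1b'(0)\rho$, where $D_0,D_1$ depend only on $\delta$. To identify them, take $b(x)=e^{-x}$ and let $\rho\to0$ with $\delta$ fixed. By \eqref{eq:Um} and \eqref{eq:id2},
\[
 U_\delta(e^{-\rho})=\frac{\bar a}\rho-\frac12-\Bigl(\frac{m^3-7m+2}{48}-\frac1m\sideset{}{'}\sum i(m-j)\Bigr)\rho+O_\delta(\rho^2).
\]
So $D_0=-\frac12$, and $D_1=2\phi_\delta$ by \eqref{eq:H}.
\end{proof}

For $j\ge1$ we have
\begin{equation}\label{eq:bj}
 \rho^j\kappa_j(\rho)=\sum_{k\ge1}a_kb_j(k\rho),\quad\text{with}\quad
 b_j(x):=x^j\sum_{\ell\ge1}\ell^{j-1}e^{-\ell x}.
\end{equation}
Proposition~\ref{prop:EM} applies to $b_j$, and $\int_0^\infty b_j=j!\,\zeta(2)$. Since $H\le m^3$, we obtain, uniformly in $\delta$,
\begin{equation}\label{eq:ksmall}
 \kappa_j(\rho)\sim j!\,\varpi_m\rho^{-j-1}\qquad(m\rho\to0).
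\end{equation}
Next, $b_1(0)=1$ and $b_1'(0)=-\frac12$. Integrating the expansion of $\kappa_1$ gives, for some $g_\delta>0$ depending only on $\delta$,
\begin{equation}\label{eq:Gsmall}
 \log G_\delta(e^{-\rho})=\frac{\varpi_m}\rho+\frac{\log\rho}2+\log g_\delta+\phi_\delta\rho+O\bigl(m(H+m)\rho^2\bigr)\qquad(0<\rho\le1).
\end{equation}

\section{Asymptotics of $G_{n,\delta}$}\label{sec:coef}

In this section $(a_k)$ is \emph{any} sequence of nonnegative integers, not all zero, that satisfies \eqref{eq:S}. Then $a_k\le ka_1$, and so $a_1\ge1$. We put
\[
 F(z):=\prod_{k\ge1}(1-z^k)^{-a_k}=\sum_{n\ge0}F_nz^n,\qquad
 \kappa_j(\rho):=(-\partial_\rho)^j\log F(e^{-\rho}),\qquad\bar\rho:=\min\{\rho,1\}.
\]

\subsection{Crude bounds}

Let $A(K):=\sum_{k\le K}a_k$, and let $A_{\rm o}(K)$ be the same sum over odd $k$.

\begin{lem}\label{lem:doub}
For real $K\ge1$, we have $A(2K)\le CA_{\rm o}(K)$.
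\end{lem}
\begin{proof}
For $k<12$, use $a_k\le ka_1$. If $12\le k\le2K$, write $k$ as a sum of three or four odd integers that differ pairwise by at most $2$. These parts are at most $k/3+2\le K$, and each integer is used as a part for $O(1)$ values of $k$. Apply \eqref{eq:S} and sum over $k$.
\end{proof}

\begin{lem}\label{lem:cum}
Let $w(\rho):=A(1/\rho)$ if $\rho\le1$, and $w(\rho):=a_1e^{-\rho}$ if $\rho>1$. Then $\kappa_j(\rho)\asymp_jw(\rho)\bar\rho^{\,-j}$ for each $j\ge1$.
\end{lem}
\begin{proof}
For $\rho\le1$, use \eqref{eq:bj}. The lower bound holds because $b_j\asymp_j1$ on $(0,1]$. The upper bound holds because $b_j(x)=O_j(e^{-x/2})$, while $A(2^i/\rho)\le C^iA(1/\rho)$ by Lemma~\ref{lem:doub}. For $\rho>1$,
\[
 a_1e^{-\rho}\le\kappa_j(\rho)\le a_1\sum_{k,\ell\ge1}k^{j+1}\ell^{j-1}e^{-k\ell\rho}=O_j(a_1e^{-\rho}).\qedhere
\]
\end{proof}

\subsection{The uniform saddle-point approximation}

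The function $\kappa_1$ decreases from $\infty$ to $0$. For the rest of this section, $\rho$ is the solution of $\kappa_1(\rho)=n$, where $n\ge1$. Put
\[
 W:=n\bar\rho,\qquad\beta_j:=\kappa_j(\rho)/\kappa_2(\rho)^{j/2}.
\]
By Lemma~\ref{lem:cum},
\begin{equation}\label{eq:W}
 W\asymp w(\rho),\qquad W\ge c,\qquad\kappa_2(\rho)\asymp W\bar\rho^{\,-2},\qquad\beta_j=O_j(W^{1-j/2}).
\end{equation}
Define the usual Edgeworth coefficients
\[
 \gamma_j:=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-u^2/2}\,[\varepsilon^{2j}]
 \exp\Bigl(\sum_{l\ge3}\frac{\beta_l(\ii u)^l}{l!}\,\varepsilon^{l-2}\Bigr)\dd u,
\]
where $[\varepsilon^{2j}]$ extracts a coefficient. Then $\gamma_j=O_j(W^{-j})$ and $\gamma_1=\beta_4/8-5\beta_3^2/24$.

\begin{thm}\label{thm:gen}
For each $J\ge1$, uniformly over all $n\ge1$ and all sequences as above,
\[
 F_n=\frac{e^{n\rho}F(e^{-\rho})}{\sqrt{2\pi\kappa_2(\rho)}}\Bigl(1+\sum_{1\le j<J}\gamma_j+O_J(W^{-J})\Bigr).
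\]
\end{thm}

The main step is a bound for $\varphi(t):=F(e^{-\rho+\ii t})/F(e^{-\rho})$.

\begin{prop}\label{prop:minor}
If $W$ exceeds a suitable absolute constant, then
\[
 |\varphi(t)|\le e^{-cWt^2/\bar\rho^{\,2}}\quad(|t|\le\bar\rho),\qquad
 \int_{\bar\rho\le|t|\le\pi}|\varphi(t)|\dd t=O(\bar\rho\,e^{-cW}).
\]
\end{prop}

\subsection{Justification of the saddle-point method: proof of Proposition~\ref{prop:minor}}

Fix $0<\theta\le\frac12$. Call an odd integer $j\ge1$ \emph{resonant} if $j\theta>\frac12$ and $\|j\theta\|<\frac1{30}$, and \emph{good} otherwise. Thus
\begin{equation}\label{eq:good}
 \|j\theta\|\ge\min\{j\theta,\tfrac1{30}\}\qquad\text{for good }j.
\end{equation}
Let $B(K)$ be the sum of $a_j$ over all good $j\le K$. The next lemma says that the good integers carry a fixed proportion of the exponents, whatever the value of $\theta$.

\begin{lem}\label{lem:res}
For all $\theta$ and all $K\ge1$, we have $A(K)\le CB(K)$.
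\end{lem}
\begin{proof}
If no $j\le K$ is resonant, use Lemma~\ref{lem:doub}. Otherwise, let $q\le K$ be the least resonant integer. Then $q\ge3$, and repeated use of Lemma~\ref{lem:doub} gives
\[
 A(60q)\le CA_{\rm o}(q-1)\le CB(K).
\]
It remains to bound the sum of $a_k$ over $60q<k\le K$.

We have $|q\theta-p|<\frac1{30}$ for some integer $p$ with $1\le p<q$. The subgroup of $\mathbb R/\mathbb Z$ generated by $2p/q$ has odd order at least $3$, so it meets $[\frac15,\frac25]$. Hence there is an even $d$ with $0<d<2q$ and $dp/q\in[\frac15,\frac25]$ modulo $1$. Since $|d\theta-dp/q|<\frac2{30}$, both $\|d\theta\|$ and $\|2d\theta\|$ exceed $\frac2{30}$. Consequently, \emph{at most one of any three positive odd integers $j$, $j+d$, $j+2d$ is resonant.}

Let $60q<k\le K$. If $k$ is even, let $j$ be the largest odd integer not exceeding $k/2$. Of the three decompositions
\[
 k=(j+id)+(k-j-id)\qquad(i=0,1,2),
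\]
at least one has two good parts. If $k$ is odd, let $j$ be the largest odd integer not exceeding $k/3$. One of $j$ and $j+d$ is good. Subtract it from $k$, and split the even remainder as before.

In both cases, every part considered is within $3$ of $\mu k+\mu'd$, where $\mu\in\{\frac12,\frac13\}$, $2\mu'\in\mathbb Z$ and $|\mu'|\le3$. As $k>30d$, all these parts are positive, and so they are at most $K$. As $d$ does not depend on $k$, each integer is used as a part for $O(1)$ values of $k$. Apply \eqref{eq:S} and sum over $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minor}]
We have
\begin{equation}\label{eq:logphi}
 \log\varphi(t)=\sum_{k,\ell\ge1}\frac{a_k}\ell\,e^{-k\ell\rho}(e^{\ii k\ell t}-1).
\end{equation}
If $\rho>1$, the term $k=\ell=1$ gives $|\varphi(t)|\le e^{-cWt^2}$ for $|t|\le\pi$, which suffices.

Now let $\rho\le1$ and $\theta:=|t|/(2\pi)\in(0,\frac12]$. Then
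\[
 |\varphi(t)|=\prod_{k\ge1}\varphi_k(t)^{a_k},\quad\text{with}\quad
 \varphi_k(t):=\Bigl(1+\frac{\sin^2(kt/2)}{\sinh^2(k\rho/2)}\Bigr)^{-1/2}\le1 .
\]
For good $j\le1/\rho$, \eqref{eq:good} gives
\[
 \frac{|\sin(jt/2)|}{\sinh(j\rho/2)}\ge\frac{2\|j\theta\|}{j\rho}\ge c\min\{|t|/\rho,1\},
\]
so $\varphi_j(t)\le\exp(-c\min\{t^2/\rho^2,1\})$. By Lemma~\ref{lem:res} and \eqref{eq:W}, there are at least $cW$ such factors, counted with multiplicity. This proves the first bound.

For the second, we may assume that $a_1+a_3+a_5\ge2$. Indeed, otherwise $a_1=1$ and $a_3=a_5=0$. Then \eqref{eq:S} gives $a_k=0$ for $k\ge8$, and $W$ is bounded. So we can set aside two factors $\varphi_1\varphi_j$ with $j\in\{1,3,5\}$, and we get
\[
 |\varphi(t)|\le C\varphi_1(t)\varphi_j(t)\,e^{-cW}\qquad(\rho\le|t|\le\pi).
\]
Since $\int_{-\pi}^\pi\varphi_k(t)^2\dd t=2\pi\tanh(k\rho/2)$, the Cauchy--Schwarz inequality finishes the proof.
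\end{proof}

\subsection{Evaluation of the integral}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Since $(1-z)F(z)\cge0$, we have $F_ne^{-n\rho}\le(1-e^{-\rho})F(e^{-\rho})\le\bar\rho F(e^{-\rho})$. By \eqref{eq:W}, this proves the theorem for bounded $W$.

For large $W$, use Cauchy's formula
\[
 F_n=\frac{e^{n\rho}F(e^{-\rho})}{2\pi}\int_{-\pi}^\pi\varphi(t)e^{-\ii nt}\dd t,
\]
and substitute $t=u/\sqrt{\kappa_2(\rho)}$. By Proposition~\ref{prop:minor} and \eqref{eq:W}, the range $|u|>W^{1/7}$ contributes $O(\exp(-cW^{2/7}))$ to the integral in $u$. By \eqref{eq:logphi}, the $l$th derivative of $\log\varphi$ is bounded by $\kappa_l(\rho)$ on the real line. Hence, for $|u|\le W^{1/7}$,
\[
 \varphi(t)e^{-\ii nt}=e^{-u^2/2}\exp\Bigl(\sum_{3\le l\le2J+1}\frac{\beta_l(\ii u)^l}{l!}+O_J(W^{-J}u^{2J+2})\Bigr).
\]
The argument of the last exponential is $O_J(1)$. Expand it, counting $\beta_l$ as a term of order $l-2$ in $W^{-1/2}$, up to an error $O_J(W^{-J}(1+|u|)^{6J})$. The terms of odd order are odd in $u$ and integrate to zero. The terms of order $2j$ give $\gamma_j$, up to an exponentially small error.
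\end{proof}

\begin{proof}[Proof of \eqref{eq:sharp}]
By Lemma~\ref{lem:sub}, Theorem~\ref{thm:gen} applies to $G_\delta$. It suffices to show that
\begin{equation}\label{eq:Wlow}
 W\ge c\min\{\sqrt{mn},\,n^{2/3}\}.
\end{equation}
If $\rho>1$, then $W=n$. If $\rho\le1$, then $b_1(x)\ge e^{-x}$, \eqref{eq:id2} and \eqref{eq:Um} give
\[
 W=\rho\kappa_1(\rho)\ge U_\delta(e^{-\rho})\ge U_m(e^{-\rho})\ge c\min\{m/\rho,\rho^{-2}\}.
\]
Substituting $\rho=W/n$ gives \eqref{eq:Wlow}.
\end{proof}

The optimality claimed in Theorem~\ref{thm:sharp} follows from Theorem~\ref{thm:gen} with $J=2$, together with \eqref{eq:opt1} and \eqref{eq:opt2} below.

\section{Phase transitions}\label{sec:pt}

We first prove Theorem~\ref{thm:log}, and then examine the three phases. Throughout, $n\to\infty$. Put
\[
 M:=\min_{\rho>0}\bigl(n\rho+\log G_\delta(e^{-\rho})\bigr),\qquad
 M^*:=\min_{\rho>0}\bigl(n\rho+\rho^{-2}\Phi_{f_\delta}(m\rho)\bigr)=n^{2/3}G(\alpha,f_\delta).
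\]
The first minimum is attained at the saddle point, where $\kappa_2\asymp n^2/W$ and $c\sqrt n\le W\le n$. Since $M\ge W$, formula \eqref{eq:sharp} gives
\begin{equation}\label{eq:M}
 \log G_{n,\delta}=M+O(\log n)\sim M .
\end{equation}
From $a_k\le ka_1$ we get $\log G_\delta(e^{-\rho})\le\zeta(3)a_1\rho^{-2}$. With \eqref{eq:a1} and \eqref{eq:W}, this shows that, for $m\ge2$,
\begin{equation}\label{eq:Mb}
 c\min\{s,n\}\le W\le M\le Cs^{1/3}n^{2/3}.
\end{equation}
In particular, $\log G_{n,\delta}=o(n)$ if and only if $s=o(n)$.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
By \eqref{eq:Mb}, $M=o(n)$, so the minimizer for $M$ tends to $0$. Proposition~\ref{prop:cont} at that point gives $M^*\le(1+o(1))M$. Then $M^*=o(n)$, so the minimizer for $M^*$ also tends to $0$, and $M\le(1+o(1))M^*$ in the same way. With \eqref{eq:M}, this proves \eqref{eq:log}.

By \eqref{eq:green} and \eqref{eq:defs}, we have $\frac12\tanh(y/2)\le\Psi_f(y)\le y/4$. The first inequality is strict for all $y$ unless $f(u)f(v)=1$ a.e., and the second is strict for all $y$ unless $f=0$ a.e. The minima in \eqref{eq:log} are attained, so \eqref{eq:env} and its equality cases follow.
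\end{proof}

\subsection{Subcritical phase: $m=o(n^{1/3})$}

\begin{prop}\label{prop:subcrit}
If $m=o(n^{1/3})$, then, uniformly in $\delta$,
\[
 G_{n,\delta}=\frac{c_\delta}n\exp\Bigl(2\sqrt{\varpi_mn}+\bigl(\tfrac18+o(1)\bigr)H(\delta)\sqrt{\varpi_m/n}+o(1)\Bigr).
\]
In this range, \eqref{eq:HX} therefore holds if and only if $H(\delta)=o(\sqrt{n/m})$.
\end{prop}
\begin{proof}
Let $\rho_0:=\sqrt{\varpi_m/n}$, so that $m\rho_0\to0$. By \eqref{eq:ksmall} and the monotonicity of $\kappa_1$, the saddle point satisfies $\rho\sim\rho_0$, and $\kappa_2(\rho)\sim2\varpi_m\rho_0^{-3}$. By \eqref{eq:Gsmall}, both for $x=\rho$ and for $x=\rho_0$,
\[
 nx+\log G_\delta(e^{-x})=\Bigl(nx+\frac{\varpi_m}x\Bigr)+\log(g_\delta\sqrt{\rho_0})+\bigl(\tfrac18+o(1)\bigr)H\rho_0+o(1).
\]
The first bracket is at least $2\sqrt{\varpi_mn}$, with equality at $x=\rho_0$. So $x=\rho$ gives a lower bound for $M$, and $x=\rho_0$ gives a matching upper bound. Now \eqref{eq:sharp} yields the claim with $c_\delta=g_\delta\sqrt{\varpi_m/(4\pi)}$. Taking $\delta$ fixed shows that this is the constant in \eqref{eq:HX}.
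\end{proof}

For the constant profile, $H=(m^3-m)/12$, and we recover the condition $m=o(n^{1/7})$ of \cite{FHK}. For an alternating profile, $H\le m/4$, and \eqref{eq:HX} holds in the whole subcritical phase. For a uniformly random profile, $H/m^2$ converges in law to a positive random variable by Donsker's theorem, so the threshold is $m\asymp n^{1/5}$.

Also, \eqref{eq:ksmall} gives $W\sim\sqrt{\varpi_mn}$, $\beta_4\sim6/W$ and $\beta_3^2\sim9/(2W)$. Hence, for every profile,
\begin{equation}\label{eq:opt1}
 \gamma_1\sim-\frac3{16\sqrt{\varpi_mn}}\qquad(m=o(n^{1/3})).
\end{equation}

\subsection{Supercritical phase: $m/n^{1/3}\to\infty$}

Here even the order of $\log G_{n,\delta}$ depends on the profile. We describe two opposite situations.

\begin{prop}
Suppose that $\delta$ has $s=o(n)$ runs, each of length at least $L$, where $L(s/n)^{1/3}\to\infty$. Then $\log G_{n,\delta}\sim\frac32(s\zeta(3))^{1/3}n^{2/3}$.
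\end{prop}
\begin{proof}
In the variables $\sigma=uy$ and $\tau=vy$, the kernel in \eqref{eq:green} is
\[
 \frac{e^{\sigma-\tau}}2\cdot\frac{(1-e^{-2\sigma})(1-e^{-2(y-\tau)})}{1-e^{-2y}}\le\frac{e^{\sigma-\tau}}2 .
\]
Every pair contributing to the integral straddles one of the $s-1$ sign changes, and the pairs straddling a given sign change contribute at most $\frac12$. So $\Psi_{f_\delta}\le s/2$. If $y=m\rho$ and $\rho L\to\infty$, the pairs within distance $\rho L/2$ of a given sign change contribute $\frac12+o(1)$, and these sets of pairs are disjoint. Hence $\Phi_{f_\delta}(m\rho)\sim s\zeta(3)/2$, uniformly for $\rho\ge\varepsilon(s/n)^{1/3}$, for any fixed $\varepsilon>0$. When $\varepsilon$ is small, smaller values of $\rho$ do not affect $M^*$, because $\rho^{-2}\Phi_{f_\delta}(m\rho)$ is decreasing. Thus $M^*\sim\min_\rho(n\rho+s\zeta(3)/(2\rho^2))$, and Theorem~\ref{thm:log} applies.
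\end{proof}

\begin{prop}\label{prop:none}
Let $m\to\infty$ and $m=o(n)$. Then $\log G_{n,\delta}\sim\pi\sqrt{mn/6}$ if and only if $Q_{f_\delta}(\alpha^{3/2})\to0$. This holds for the alternating profiles, and for all but a proportion $o(1)$ of the profiles of width $m$.
\end{prop}
\begin{proof}
Write $Q:=Q_{f_\delta}$ and $y:=\alpha^{3/2}=m\sqrt{m/n}$. Substituting $r=t\sqrt\alpha$ gives
\[
 \frac{M^*}{\sqrt{mn}}=\min_{t>0}\Bigl(t+\frac1{4t}\sum_{\ell\ge1}\frac{1-Q(\ell ty)}{\ell^2}\Bigr).
\]
The function $Q$ is nondecreasing, $0\le Q\le1$, and $Q(xy)\le x^2Q(y)$ for $x\ge1$. The minimum is attained at some $t\le\pi/\sqrt6$. So if $Q(y)\to0$, it tends to $\min_t(t+\pi^2/(24t))=\pi/\sqrt6$. Conversely, the choice $t=\pi/\sqrt{24}$ shows that it is at most $\pi/\sqrt6-cQ(y)$. This proves the criterion.

For an alternating profile, $|\int_0^uf_\delta|\le2/m$ for all $u$. Integration by parts and Bessel's inequality give $\sum_j\hat f_j^{\,2}/(\pi j)^2\le4/m^2$, so $Q(y)\le4m/n$. For a uniformly random profile, $\mathbb E\hat f_j^{\,2}\le4/m$, so $\mathbb EQ(y)\le2y/m=2\sqrt{m/n}$. Markov's inequality completes the proof.
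\end{proof}

When $s\ge n$, we have $\log G_{n,\delta}=n\log(s/n)+O(n)$. Indeed, \eqref{eq:W} and \eqref{eq:a1} then give $\rho=\log(s/n)+O(1)$ for the saddle point, while $0\le\log G_\delta(e^{-\rho})\le\kappa_1(\rho)=n$.

Finally, take the constant profile with $m\ge n$. By \eqref{eq:Wlow} and \eqref{eq:Mb}, the saddle point satisfies $\rho\asymp n^{-1/3}$. We have $a_k=\lceil k/2\rceil$ for $k\le m$, and $a_k\le k$ for all $k$. So the Riemann sums \eqref{eq:bj} give $\kappa_j\sim\frac12(j+1)!\,\zeta(3)\rho^{-j-2}$, and
\begin{equation}\label{eq:opt2}
 \gamma_1\sim-\frac5{18\,\zeta(3)^{1/3}n^{2/3}}.
\end{equation}

\subsection{Critical phase: $m\asymp n^{1/3}$}

\begin{prop}
Suppose that $mn^{-1/3}\to\alpha_0\in(0,\infty)$ and that $f_\delta\to f$ weakly in $L^2[0,1]$. Then $n^{-2/3}\log G_{n,\delta}\to G(\alpha_0,f)$. The limits obtained in this way fill the interval $[G(\alpha_0),\pi\sqrt{\alpha_0/6}]$.
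\end{prop}
\begin{proof}
Weak convergence gives convergence of each sine coefficient, and these coefficients are bounded by $1$. By \eqref{eq:defs}, $\Phi_{f_\delta}\to\Phi_f$ uniformly on compact subsets of $(0,\infty)$. The bounds $\Phi_1\le\Phi_{f_\delta}\le\Phi_0$ keep the minimizers in \eqref{eq:log} in such a compact set. So $G(\alpha,f_\delta)\to G(\alpha_0,f)$, and Theorem~\ref{thm:log} applies.

Each constant function $f=\xi\in[0,1]$ is a weak limit, obtained by spacing the letters $+1$ evenly with density $(1+\xi)/2$. Since $\Phi_\xi=\xi^2\Phi_1+(1-\xi^2)\Phi_0$, the value $G(\alpha_0,\xi)$ moves continuously from $\pi\sqrt{\alpha_0/6}$ to $G(\alpha_0)$.
\end{proof}

\section{Other classes of plane partitions}\label{sec:other}

Theorem~\ref{thm:gen} applies to finite products as well as infinite ones. Let $N:=\sum_ka_k\le\infty$ be the number of factors.

\begin{thm}\label{thm:other}
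Uniformly over all $n\ge1$ and all nonzero sequences of nonnegative integers satisfying \eqref{eq:S}, with $\kappa_1(\rho)=n$,
\[
 F_n=\frac{e^{n\rho}F(e^{-\rho})}{\sqrt{2\pi\kappa_2(\rho)}}\bigl(1+O(n^{-1/2}+N^{-1})\bigr).
\]
\end{thm}
\begin{proof}
We claim that $A(K)\ge\min\{K/100,N\}$ for all integers $K\ge1$. Suppose that $A(K)<K/100$, so that $K>100$. Call an odd $j$ \emph{null} if $a_j=0$. An even integer in $[K/4,K]$ has at least $K/8$ ordered splittings into two odd parts, and fewer than $K/50$ of them use a part that is not null. So it is a sum of two null integers. After subtracting a null integer at most $K/4$, we see that every odd integer in $[K/2,K]$ is a sum of three null integers. By repeated halving, every $k>K$ is a sum of integers in $[K/2,K]$. Hence $a_k=0$ for $k>K$ by \eqref{eq:S}, and $A(K)=N$.

If $\rho\le1$, the claim and \eqref{eq:W} give $W\ge c\min\{n/W,N\}$. If $\rho>1$, then $W=n$. In both cases $W\ge c\min\{\sqrt n,N\}$, and Theorem~\ref{thm:gen} applies.
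\end{proof}

\paragraph{Reverse plane partitions.} For a shape $\lambda$, the exponent $a_k$ is the number of hooks of length $k$ \cite{St}. This equals $|X\setminus(X+k)|$ with $X=\{\lambda_i-i:i\ge1\}$, which is subadditive as in Lemma~\ref{lem:sub}. So Theorem~\ref{thm:other} counts the reverse plane partitions of size $n$ and arbitrary shape $\lambda$, with relative error $O(n^{-1/2}+|\lambda|^{-1})$. A single row corresponds to partitions with at most $|\lambda|$ parts, which were treated by Szekeres \cite{Sz}.

\paragraph{$m$-rowed plane partitions.} The three families in \cite[\S6]{FHK} all satisfy \eqref{eq:S}. Two of them have the subadditive exponents $\min\{k,m\}$ and $k\mathbf 1_{k\le m}$. In the row-strict family, $a_k$ is at most the subadditive sequence $\min\{\lceil k/2\rceil,\lceil m/2\rceil\}$, with equality for odd $k$.

\paragraph{Cylindric partitions.} For a nonconstant cyclic profile of length $h$, Borodin's formula \cite{Bo} gives $a_k=|X\setminus(X+k)|+\mathbf 1_{h\mid k}$, where $X\subset\mathbb Z/h\mathbb Z$ is the set of positions of the letter $-1$. If no nontrivial rotation preserves $X$, then all $a_k\ge1$, and $(a_k)$ is subadditive. Otherwise \eqref{eq:S} may fail. But the first summand is still subadditive, and the second at most doubles $A(K)$. Hence Lemmas~\ref{lem:doub} and~\ref{lem:res} and the bound $A(K)\ge K/100$ remain valid. In this case we also have $a_1\ge2$ and $a_k\le ka_1$. The proofs use nothing else, so Theorem~\ref{thm:other} holds for all these profiles, with relative error $O(n^{-1/2})$. For a fixed profile, the leading asymptotics is due to Han and Xiong \cite{HX2}.

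\end{document}
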